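# Asymptotic expansion of the Kähler–Einstein potential at weakly pseudoconvex points in $\mathbf C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a complete asymptotic expansion for the Cheng–Yau solution of the complex Monge–Ampère equation at two kinds of weakly pseudoconvex boundary points in $\mathbf C^2$. The first are the generic points of each finite type. The second are the points where the Levi form vanishes to constant order along a transversal curve or surface. This extends the theorem of Lee and Melrose beyond strict pseudoconvexity. We also show that the expansion need not have the form known for the Bergman kernel. On a convex algebraic domain of type 4, the first correction has an exponent between $2.6$ and $2.7$, so there is no expansion in powers of $\delta^{1/4}$ and $\log\delta$.

*Mathematics Subject Classification.* 32Q20, 32T25, 32W20, 35C20.

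## 1. Introduction

In this paper we describe, to all orders, the boundary singularity of the complete Kähler–Einstein metric at a large class of weakly pseudoconvex points.

Let $\Omega\subset\mathbf C^2$ be a bounded pseudoconvex domain with smooth boundary. S.-Y. Cheng and S.-T. Yau [3] show that there is a unique strictly plurisubharmonic function $u$ such that
$$\det(u_{j\bar k})=e^u \tag{1.1}$$
and the metric $(u_{j\bar k})$ is complete. We call $u$ the *potential* of $\Omega$.

When $\Omega=\{\rho>0\}$ is strictly pseudoconvex, the behavior of $u$ is well understood. C. Fefferman [4] constructs approximate solutions, and J. Lee and R. Melrose [13] prove that
$$u\sim-3\log\rho+\sum_{j\ge0}\varphi_j\,(\rho^3\log\rho)^j,\qquad \varphi_j\in C^\infty(\overline\Omega). \tag{1.2}$$
For local results and convergence see [5], [7].

At a weakly pseudoconvex point of type $2m$, the corresponding problem has been solved for the Bergman kernel. D. Catlin [2] determines its size, and J. Kamimoto [11] expands it for a class of tube domains. C.-Y. Hsiao and N. Savale [9] obtain in general an expansion in powers of $\delta^{1/2m}$ with a logarithmic term, where $\delta$ is the boundary distance.

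Much less is known about $u$. J. Bland [1] treats the domains $\{|z|^{2m}+|w|^2<1\}$, on which (1.1) becomes an ordinary differential equation. S. Gontard [6] treats the model tube domains and deduces nontangential curvature estimates on some convex domains. To our knowledge, no expansion at a weakly pseudoconvex point is known outside such symmetric cases. Two questions thus arise. Is there a complete expansion replacing (1.2)? If so, does it proceed in powers of $\delta^{1/2m}$ and $\log\delta$?

We answer the first question affirmatively for generic boundary germs of every type. We also do so, on any domain of finite type, at all weakly pseudoconvex points outside countably many arcs. We answer the second question negatively.

Our method is a real blowing-up of the boundary point, followed in the generic case by a second blowing-up along the transversal direction. Each new boundary face carries a model domain, on which we solve the linearized equation. The main difficulty is that $\Omega$ is not a small perturbation of its model near the neighboring boundary points. A localization lemma overcomes this by controlling a solution near the boundary through its values further inside.

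The use of a real blowing-up to separate radial and angular behavior at a weakly pseudoconvex point appears in [11], for the Bergman kernel. Our linear analysis follows V. A. Kondrat'ev [12], with the periodic Fourier–Laplace transform used by C. H. Taubes [15]. We use Melrose's description of polyhomogeneity by radial vector fields [14]. Exponents given by eigenvalues also occur for the Loewner–Nirenberg problem at conical points [8], [10].

The results are stated in Section 2. Section 3 contains a priori estimates, Section 4 the localization lemma, and Section 5 the analysis on the models. In Section 6 we reduce the main theorem to two propositions and then prove them. Section 7 treats the counterexample.

## 2. Statement of main results

Let $p\in\partial\Omega$ have type $2m$, with $m\ge2$. A polynomial automorphism of $\mathbf C^2$ changes $u$ only by a constant. We may therefore assume that $p=0$ and that near $0$
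$$\Omega=\{\rho>0\},\qquad \rho=\operatorname{Im}w-F(z,t),\qquad t=\operatorname{Re}w .$$
Give $z$ weight $1$ and $t,\rho$ weight $2m$. We may also assume that $F=P(z)+(\text{terms of weight}>2m)$, where $P$ is a subharmonic, nonharmonic, homogeneous polynomial of degree $2m$. Let $L$ be the $(1,0)$ field with $Lz=1$ and $L\rho=0$. The Levi form is $\lambda(z,t)=-\sum\rho_{j\bar k}L^j\overline{L^k}$.

We assume one of the following conditions near $0$.

**(A)** $\lambda\ge c(|z|^{2m-2}+t^2)$ for some $c>0$.

**(B)** There is a smooth curve or surface $W\subset\partial\Omega$ through $p$, with $T_pW$ not contained in the complex tangent space, such that $\lambda=\lambda'+\lambda''$. Here $\lambda'$ is smooth, $\lambda'\asymp\operatorname{dist}(\cdot,W)^{2m-2}$, and $\lambda''$ vanishes to infinite order at $p$.

In case (A) put $\zeta=\zeta'=z$. If $W$ is a curve $\{z=\omega(t)\}$, put $\zeta=\zeta'=z-\omega$. If $W$ is a surface, rotate $z$ so that $W=\{\operatorname{Re}z=\omega(\operatorname{Im}z,t)\}$ with $\omega$ of weight at least $2$, and put $\zeta=z-\omega$, $\zeta'=\operatorname{Re}\zeta$. In all cases $P_{z\bar z}(\zeta)\asymp|\zeta'|^{2m-2}$.

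We use the coordinates $(\zeta,t,\rho)$ and the dilations $D_s(\zeta,t,\rho)=(s\zeta,s^{2m}t,s^{2m}\rho)$. Set
$$r=(|\zeta|^{4m}+t^2+\rho^2)^{1/4m},\qquad \sigma=\rho/r^{2m},\qquad R_0=(|\zeta'|^{2m}+\rho)^{1/2m},$$
$$R=\bigl(R_0^{2m(m-1)}+t^{2m}\bigr)^{1/(2m(m-1))}\ \text{ in case (A)},\qquad R=R_0\ \text{ in case (B)}.$$
Thus $r$ is the radial variable of the blowing-up at $p$. The regions $\{\sigma>\alpha\}$ are the usual admissible approach regions. The larger regions $G_K=\{\rho>r^K\}$ allow approach with any finite order of tangency.

The model domain is $M=\{\operatorname{Im}w>P(z)\}$. We also write $(\zeta,t,\rho)$ for its coordinates $(z,\operatorname{Re}w,\operatorname{Im}w-P)$. Its potential $u_0$ is constructed in Section 3. It is independent of $t$ and satisfies $u_0\circ D_s=u_0-(4m+2)\log s$.

**Theorem 2.1.** *Assume (A) or (B). There are complex numbers $\mu_j$ with $0<\operatorname{Re}\mu_j\to\infty$, integers $k_j\geq 0$, and smooth dilation invariant functions $c_{jk}$ on $M$ with the following property. For all $n,\alpha>0$,*
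$$u=u_0+\sum_{\operatorname{Re}\mu_j\le n}\ \sum_{k=0}^{k_j}c_{jk}\,r^{\mu_j}(\log r)^k+O(r^n) \tag{2.1}$$
*as $r\to0$ in $\{\sigma>\alpha\}$. The expansion may be differentiated term by term there.*

*In case (B) the $c_{jk}$ are bounded and (2.1) holds on every $G_K$. In case (A), for each $n$ there is a function $V$, polyhomogeneous after a second blowing-up (that is, in the class $\mathcal A$ of §6.3), such that on every $G_K$*
$$u=-3\log\rho+(2m-2)\log R+V+O(r^n).$$

In particular, along the normal,
$$u(0,i\delta)\sim-\Bigl(2+\frac1m\Bigr)\log\delta+a_0+\sum_{j,k}a_{jk}\,\delta^{\mu_j/2m}(\log\delta)^k .$$
The next theorem shows that the $\mu_j$ cannot always be integers. Put $y_0=2+1/m$ and $Q(y)=\int_{y_0}^y\eta(\eta-2)\,d\eta$. Define $s_m>1$ by
$$s_m(s_m-1)=\Lambda_m:=\inf_{0\ne h\in C_c^\infty[y_0,\infty)}\frac{\int(Qh'^2+yh^2)\,dy}{\int h^2\,dy}. \tag{2.2}$$

**Theorem 2.2.** *Let $u$ be the potential of $\Omega_m=\{|z|^{2m}+|z|^{8m}+|w|^2<1\}$, and put $\delta=1-|w|^2$. There is a constant $a_0$ such that*
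$$u(0,w)=-\Bigl(2+\frac1m\Bigr)\log\delta+a_0+\delta^{\,s_m+o(1)}\qquad(\delta\to0).$$
*Moreover $2<s_m\le s_2$ and $2.6<s_2<2.7$. Consequently the potential of $\Omega_2$ has no asymptotic expansion in powers of $\delta^{1/4}$ and $\log\delta$.*

*Remarks.* 1. Condition (A) is generic among pseudoconvex germs of type $2m$. Since $\lambda\ge0$, we have $|\lambda_t(z,0)|^2\le C\lambda(z,0)\le C|z|^{2m-2}$. So if $t$ is given weight $m-1$, the part of $\lambda$ of lowest weight is
$$\lambda_*(z,t)=P_{z\bar z}(z)+t\,q(z)+c\,t^2\ge0,$$
with $q$ homogeneous of degree $m-1$. Condition (A) says that $\lambda_*>0$ off the origin, which is an open condition. It is also dense, because adding $\eta(|z|^{2m}+t^2|z|^2)$ to $F$ adds $\eta(m^2|z|^{2m-2}+t^2)$ to $\lambda_*$.

2. Condition (B) holds at every weakly pseudoconvex point of finite type on a Reinhardt or tube boundary, with $W$ the orbit of the point.

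3. On any domain of finite type, (B) holds at all weakly pseudoconvex points outside countably many smooth arcs. Recall that the zeros of finite order of a smooth function lie on countably many smooth hypersurfaces. Cover the zeros of $\lambda$ of order exactly $k$ by countably many surfaces $W=\{f=0\}$. Restrict to $W$ the derivatives of $\lambda$ of order less than $k$, and also a one-form defining the complex tangent spaces. Discard the zeros of finite order of these functions and of the coefficients of this form. They lie on countably many arcs. At a remaining point, $\lambda=af^k+(\text{flat})$ with $a\ne0$. By finite type the restricted form is not flat there, so it is nonzero. This is (B).

4. We do not treat points satisfying neither (A) nor (B). We also do not know whether $s_m$ is irrational.

*Notation.* The letters $c,C$ denote constants which may change. An exponent $a-$ (respectively $a+$) means that the assertion holds for every smaller (respectively larger) exponent. Assertions on $\Omega$ concern sufficiently small $r$.

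## 3. A priori estimates

### 3.1. The equation in an adapted frame

In the coordinates $(z,t,\rho)$ we have
$$L=\partial_z+b\,\partial_t,\qquad b=-\frac{F_z}{i+F_t}=O(|z|^{2m-1}+|t|),\qquad N:=\partial_w=\tfrac12\bigl(\partial_t-(i+F_t)\partial_\rho\bigr).$$
Put $\tau=\rho^{1/2}R^{1-m}$, so that $\tau\le\rho^{1/2m}\le R\le Cr$. Let $X_1,\dots,X_4$ be the real and imaginary parts of $\tau L$ and $\rho N$. In the frame $(\tau L,\rho N)$, the complex Hessian $H(U)$ of a real function $U$ has entries
$$\tau^2\Bigl(L\bar LU-\lambda\frac{\bar NU}{\bar N\rho}\Bigr),\qquad \tau\rho\,L\bar NU,\qquad \rho^2N\bar NU .$$
Equation (1.1) becomes $E(u)=0$, where
$$E(U)=\log\det H(U)-U-2\log(\tau\rho).$$

Write $\zeta=\xi_1+i\xi_2$. Let $S^a$ be the space of functions which are $O(r^a)$ and remain so after applying any product of the fields
$$R\,\partial_{\xi_1},\quad R\,\partial_{\xi_2},\quad \rho\,\partial_\rho,\quad r^{2m}\partial_t. \tag{3.1}$$
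A smooth function of weight at least $j$ belongs to $S^j$. The functions $R/r$, $\tau/R$, $\sigma$ belong to $S^0$, and so do the derivatives of $\log r$ and $\log R$ along (3.1). Hence each $X_j$ is a combination of (3.1) with coefficients in $S^0$.

Also $\tau^2\lambda/\rho=\lambda/R^{2m-2}\in S^0$. In case (B), this and all later assertions involving $\lambda$ are understood on each $G_K$. There $\lambda''/R^{2m-2}$ belongs to every $S^n$.

We use two results of Catlin [2, Theorem 1 and §1]. Put
$$C_l=\max_{j+k=l-2}|L^j\bar L^k\lambda|,\qquad \tau_C(q,\delta)^{-1}=\sum_{l=2}^{2m}\bigl(C_l(q)/\delta\bigr)^{1/l}.$$

* At $q\in\Omega$ near $0$, the Carathéodory length of $a_1L+a_2N$ is comparable to $|a_1|/\tau_C(q,\rho(q))+|a_2|/\rho(q)$.
* For $q$ near $0$ there is a map $\Phi_q(z_1,z_2)=q+(z_1,\ d_0z_2+\sum_{k=1}^{2m}d_kz_1^k)$, with $|d_0|\asymp1$, such that
$$\delta^{-1}\bigl[\rho\circ\Phi_q(\tau_C(q,\delta)z_1,\delta z_2)-\rho(q)\bigr]=\operatorname{Im}z_2-P_{q,\delta}(z_1)+o(1) \tag{3.2}$$
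in $C^\infty_{\rm loc}$ as $\delta\to0$, uniformly in $q$. The polynomials $P_{q,\delta}$ have degree at most $2m$ and bounded coefficients.

**Lemma 3.1.** *On $G_K\cap\{r<r_K\}$ we have $H(u)\asymp I$, and $u+2\log(\tau\rho)$ is bounded with all its $X$-derivatives. The bounds do not depend on $K$.*

*Proof.* We have $C_l\le CR^{2m-l}$. In case (B) this follows from the vanishing of $\lambda'$ on $W$. In case (A) it holds because $L$ lowers the weight of Remark 1 by at most one. Since $C_{2m}\asymp1$ and $\lambda+\rho^{1-1/m}\asymp R^{2m-2}$, it follows that $\tau_C(q,\rho(q))\asymp\tau(q)$.

By (3.2) with $\delta=\rho(q)$, each $q$ is the center of a holomorphic chart of fixed size contained in $\Omega$. The $X$-derivatives of $\log\tau$ and $\log\rho$ are bounded. So in these charts the $X_j$ form a uniformly smooth and uniformly independent frame.

Yau's Schwarz lemma [17] bounds the Carathéodory metric by a multiple of the Kähler–Einstein metric, so $H(u)\ge cI$. Comparison with the potential of a ball in the chart gives $\det H(u)=\tau^2\rho^2e^u\le C$. In each chart we therefore have a bounded solution of (1.1) whose complex Hessian is bounded above and below. The complex Evans–Krylov estimate [16] gives a uniform $C^{2,\alpha}$ bound, and Schauder estimates give the rest. ∎

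### 3.2. The model domains

On $M$ we make the same definitions with $F=P$ and $R=R_0$, and we write $X_j^0,H_0$. By Lemma 3.1, a sequence of the functions $u(sz,s^{2m}w)+(4m+2)\log s$, with $s\to0$, converges smoothly to a solution $u_0$ on $M$. The charts and the bounds of Lemma 3.1 hold on all of $M$.

The resulting metric is complete, because $\log\rho$ and $\log(1+r^{4m})$ have bounded gradient. Complete solutions of (1.1) are unique [3], [17]. This gives the invariance properties of $u_0$ stated in Section 2.

In case (A) there are two more models. Put $T=|t|^{1/(m-1)}$. Apply (3.2) at the boundary point $q=(0,t,0)$ with $\delta=T^{2m}$, using $T\asymp\tau_C(q,\delta)$ as the horizontal scale. Let $t\to\pm0$. On compact sets of the rescaled coordinates $TL\log|t|$ and $T^{2m}N\log|t|$ tend to zero, so $t/t(q)\to1$. Along a subsequence we obtain domains
$$M_\pm=\{\operatorname{Im}w>P_\pm(z)\},\qquad (P_\pm)_{z\bar z}=\lambda_*(z,\pm1).$$
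As before, their potentials $u_\pm$ are independent of $\operatorname{Re}w$ and satisfy the bounds of Lemma 3.1. Here $R=(R_0^{2m(m-1)}+1)^{1/(2m(m-1))}$. We write $H_\pm,E_\pm$ for the corresponding operators.

Let $\mathcal L_0$ and $\mathcal L_\pm$ be the linearizations of the equation at $u_0$ and $u_\pm$. For example,
$$\mathcal L_0v=\operatorname{tr}\bigl(H_0(u_0)^{-1}H_0(v)\bigr)-v.$$

In case (A) we shall also consider functions on $M$ or $M_\pm$ that are independent of $t$. We then work modulo translations in $t$, and we replace $r$ by $R$ in the definitions of $\sigma$ and $S^a$. We call this the *reduced setting*.

## 4. Localization lemma

Suppose that $U$ and $U'$ satisfy bounds as in Lemma 3.1. Integrating the derivative of $E$ along the segment joining them gives $E(U')-E(U)=\mathcal L(U'-U)$, where
$$\mathcal L=\sum a_{ij}X_iX_j+\sum b_iX_i-1. \tag{4.1}$$
Here $(a_{ij})\ge cI$, and the coefficients are real and bounded with all their $X$-derivatives. Schauder estimates hold uniformly in the charts. There is a constant $c_0>0$ such that
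$$\mathcal L\Psi\le-\Psi/2\quad\text{whenever }\Psi>0\text{ and }|X_i\log\Psi|,\ |X_iX_j\log\Psi|\le c_0. \tag{4.2}$$
One value of $c_0$ serves for all operators below, since their Hessian bounds are fixed by Lemma 3.1. Fix $\varepsilon\in(0,1/2)$ so that (4.2) applies to products of powers of $\rho,\sigma,r,R$ with exponents in $[-2\varepsilon,2\varepsilon]$.

**Lemma 4.1.** *Let $s,d_0>0$ and $d=\rho/s^{2m}$. Let $0\le\varphi\le1$ have compact support in $\{\rho\ge0\}$, with first and second $X$-derivatives $O(d^{1/2m})$. Suppose that*
$$|\mathcal Lv|\le A,\qquad d\,|v|\le A\qquad\text{on }\{\varphi>0,\ d\ge d_0\},$$
*and that $|v|\le B$ on the part where $d=d_0$. Then*
$$|v|\le CA+B(d_0/d)^{2\varepsilon}\qquad\text{on }\{\varphi=1,\ d\ge d_0\},$$
*with $C$ independent of $s$ and $d_0$.*

*Proof.* Let $\mathcal D=\{d_0<d<(c\varphi)^{2m}\}$. On $\mathcal D$ the first and second derivatives of $\log\varphi$ are $O(c)$. So for small $c$, (4.2) applies there to $\varphi^{-2m}$. Where $d\ge(c\varphi)^{2m}$, the hypothesis gives $|v|\le CA\varphi^{-2m}$. The maximum principle on $\mathcal D$ now gives $|v|\le CA\varphi^{-2m}+B(d_0/d)^{2\varepsilon}$. ∎

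The hypothesis on $\varphi$ holds for a fixed function of $r/s$ supported in an annulus, because $\tau/r\le\sigma^{1/2m}$.

**Lemma 4.2.** *(i) On $M$ we have $u_0+2\log(\tau\rho)\in S^0$.*

*(ii) If $\mathcal L_0v\in S^a$ and $v=O(r^a\sigma^{-\varepsilon})$ on $\{r'<r<r''\}$, then $v\in S^a$ on $\{2r'<r<r''/2\}$. Here $0\le r'<r''\le\infty$.*

*Both statements also hold in the reduced setting, on $M$ and on $M_\pm$.*

*Proof.* (ii) Lemma 4.1 on annuli, with $d_0\to0$, gives $v=O(r^a)$. Schauder estimates give the same bound for the $X^0$-derivatives.

On an annulus $r\asymp s$, consider $v_h=s^{2m}(v(t+h)-v(t))/h$. It is bounded for each $h$, and both $d\,|v_h|$ and $\mathcal L_0v_h$ are $O(s^a)$ uniformly in $h$. Lemma 4.1 gives $\partial_tv=O(r^{a-2m})$. Since $\partial_t$ commutes with $\mathcal L_0$, we can repeat this. Thus all derivatives of $v$ along $X^0$ and $r^{2m}\partial_t$ are $O(r^a)$.

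It remains to treat $R\partial_{\xi_j}$. Where $\rho\ge cR^{2m}$ we have $\tau\asymp R$, and nothing more is needed. Near any other point $q$, put $s=R(q)$ and work in the box
$$|\zeta-\zeta(q)|<cs,\qquad |t-t(q)|<c\,r(q)^{2m},\qquad \rho<s^{2m}.$$
A standard cutoff for this box satisfies the hypothesis of Lemma 4.1. Let $Y$ denote the fields
$$d^{1/2}s\,\partial_{\xi_j},\qquad \rho\,\partial_\rho,\qquad r(q)^{2m}\partial_t .$$
All $Y$-derivatives of $v$ are already known to be $O(r^a)$. These fields commute with translations in $\zeta$, and $\mathcal L_0$ is a polynomial in them with coefficients in $S^0$.

Hence the difference quotients $v_h$ approximating $s\partial_{\xi_j}v$ satisfy $d\,|v_h|+|\mathcal L_0v_h|\le Cr^a$. Lemma 4.1 bounds $s\partial_{\xi_j}v$. The same argument bounds its $t$-derivatives, and Schauder estimates then bound all its $Y$-derivatives. Induction on the number of $\zeta$-derivatives proves (ii).

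(i) Apply the last argument to $v=u_0+2\log(\tau\rho)$. In the box, $v$ solves a nonlinear equation in $v,Yv,Y^2v$ with coefficients in $S^0$. Its first difference quotients therefore solve equations of the form (4.1) with bounded right sides. Each $\zeta$-derivative of $v$ solves an equation for $\mathcal L_0$ whose right side involves only $Y$-derivatives of lower $\zeta$-derivatives. So the same induction applies.

In the reduced setting one omits the variable $t$. ∎

## 5. Analysis on the model domains

A *term of degree* $\mu\in\mathbf C$ is a finite sum $r^\mu\sum_k(\log r)^kf_k$ on $M$, where the $f_k\in S^0$ are dilation invariant. Put
$$Z_0=\xi_1\partial_{\xi_1}+\xi_2\partial_{\xi_2}+2m\rho\,\partial_\rho,\qquad Z_1=Z_0+2mt\,\partial_t .$$
Terms are generalized eigenfunctions of the generator $Z_1$ of the dilations.

**Lemma 5.1.** *(i) For every term $f$ there is a term $v$ of the same degree with $\mathcal L_0v=f$.*

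*(ii) Let $a<a'$, and let $v$ vanish for large $r$. Suppose that $v=O(r^a\sigma^{-\varepsilon})$ and $\mathcal L_0v=O(r^{a'}\sigma^{-\varepsilon})$, with all $X^0$-derivatives. Then $v=h+O(r^{a'-}\sigma^{-\varepsilon})$ as $r\to0$, where $h$ is a finite sum of terms annihilated by $\mathcal L_0$, with $\operatorname{Re}\mu\ge a$.*

*(iii) No nonzero term with $|\operatorname{Re}\mu|\le\varepsilon$ is annihilated by $\mathcal L_0$.*

*The same holds in the reduced setting on $M$. Part (ii) also holds with the ends $r=0$ and $r=\infty$ exchanged and the inequalities reversed.*

*Proof.* Let $B_k$ consist of the functions $\sigma^{-\varepsilon}f$, where $f$ is uniformly $C^{k,1/2}$ in the charts and invariant under the single dilation $D_e$. Put
$$A(\mu)=r^{-\mu}\mathcal L_0r^\mu:B_2\to B_0 .$$
The sets $\{\sigma\ge c\}$ are compact modulo $D_e$. Solving Dirichlet problems on them, with barrier $\sigma^{-\varepsilon}$, shows that $A(0)$ is onto. The barrier $\sigma^{-2\varepsilon}$ shows that it is injective.

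The difference $A(\mu)-A(0)$ has order one and coefficients $O(\sigma^{1/2m})$, so it is compact. By the analytic Fredholm theorem, $A(\mu)^{-1}$ is meromorphic on $\mathbf C$, with principal parts of finite rank.

Let $\mathcal H(\mu_0)$ be the space of solutions of $\mathcal L_0h=0$ of the form $r^{\mu_0}\sum(\log r)^kf_k$ with $f_k\in B_2$. Such an $h$ is the residue at $\mu_0$ of $r^\mu g(\mu)$, where $g$ is a principal part and $A(\mu)g(\mu)$ is holomorphic. Hence $\mathcal H(\mu_0)$ has finite dimension. All dilations act on it, so it is spanned by generalized eigenfunctions of $Z_1$. Their eigenvalues lie in $\mu_0+2\pi i\mathbf Z$, and by Lemma 4.2 they are terms.

(i) For $f=r^{\mu_0}\sum(\log r)^kf_k$, one solution is
$$v=\operatorname{Res}_{\mu=\mu_0}\ r^\mu A(\mu)^{-1}\sum_k k!\,(\mu-\mu_0)^{-k-1}f_k .$$
The dilates of $f$ span a finite dimensional space, and $\dim\mathcal H(\mu_0)<\infty$. So the dilates of $v$ also span a finite dimensional space. The component of $v$ in the generalized eigenspace for $\mu_0$ is still a solution, and it is a term by Lemma 4.2.

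(ii) Put $f=\mathcal L_0v$ and $\hat v(\mu)=\sum_{j\in\mathbf Z}(r^{-\mu}v)\circ D_{e^j}$, and define $\hat f$ likewise. Then $\hat v$ is holomorphic for $\operatorname{Re}\mu<a$, $\hat f$ is holomorphic for $\operatorname{Re}\mu<a'$, and $\hat v=A(\mu)^{-1}\hat f$. The function $r^\mu\hat v(\mu)$ has period $2\pi i$, and
$$v=\frac1{2\pi i}\int_{\mu_*}^{\mu_*+2\pi i}r^\mu\hat v(\mu)\,d\mu\qquad(\operatorname{Re}\mu_*<a).$$
Move the segment until its real part is just below $a'$. The horizontal sides cancel. Finitely many poles are crossed, and their residues lie in the spaces $\mathcal H(\mu_0)$. The remaining integral is the error term.

(iii) The coefficient of the highest power of $\log r$ gives a solution $h=r^\mu f_k$. The ratio $|h|/(r^{\operatorname{Re}\mu}\sigma^{-\varepsilon})$ attains its maximum. Applying (4.2) to the real part of a constant multiple of $h$ shows that this maximum is zero.

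The proofs of the variants are identical. ∎

Assume (A) for the rest of this section. In the reduced setting, a function *has an expansion at $0$* if, for every $n$, it is a finite sum of terms modulo $R_0^nS^0$ for small $R_0$. Expansions at $\infty$ are defined with $R_0^{-n}S^0$. Lemmas 5.1 and 4.2 give the following rule and its counterpart at $\infty$.

$(*)$ If $v\in R_0^aS^0$ and $\mathcal L_0v$ is a finite sum of terms modulo $R_0^nS^0$, then $v$ is a finite sum of terms modulo $R_0^{n-}S^0$.

**Lemma 5.2.** *Let $0\le\theta\le\varepsilon$.*

*(i) The function $u_\pm-u_0$ has an expansion at $\infty$ with all $\operatorname{Re}\mu<0$.*

*(ii) If $f\in R^\theta S^0$ on $M_\pm$ has an expansion at $\infty$, then $\mathcal L_\pm v=f$ has a solution with the same two properties.*

*(iii) Let $h$ be a term on $M$, possibly depending on $t$. Suppose that the restrictions of all $Z_1^k\mathcal L_0h$ to $t=\pm1$ have expansions at $0$ with $\operatorname{Re}\mu\ge\theta$. Then so do the restrictions of all $Z_1^kh$.*

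*Proof.* (i) On functions independent of $t$, the equation depends only on the Levi form. The polynomial $\lambda_*(z,\pm1)-P_{z\bar z}$ has degree less than $2m-2$, so $E_\pm(u_0)=O(R^{-1})$.

The function $g=u_\pm-u_0$ is bounded for large $R$. Compare it with $CR^{-\varepsilon}+\eta(R^\varepsilon+\sigma^{-\varepsilon})$ and let $\eta\to0$. This gives $g=O(R^{-\varepsilon})$. Interpolation with Lemma 4.2(i) gives $g\in R^{-\varepsilon/2}S^0$.

Taylor's formula applied to $E_\pm(u_0+g)=0$ expresses $\mathcal L_0g$ through quantities that are at least quadratic in $g$ or carry a homogeneous coefficient of degree at most $-1$. So an expansion of $g$ to some order gives an expansion of $\mathcal L_0g$ to an order better by $\varepsilon/2$. Now iterate $(*)$.

(ii) Dirichlet problems with barrier $R^\theta$ give a solution $v=O(R^\theta)$. By Lemma 4.2, $v\in R^\theta S^0$. At infinity $\mathcal L_\pm-\mathcal L_0$ has an expansion in operators of negative degree, by (i). So we can again iterate $(*)$.

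(iii) Let $\mu$ be the degree of $h$. Only finitely many of the functions $h_k=(Z_1-\mu)^kh$ are nonzero, and
$$2mt\,\partial_th_k=(\mu-Z_0)h_k+h_{k+1}.$$
The derivative $\partial_t$ enters $\mathcal L_0$ only through $\rho\partial_t$, $\tau P_z\partial_t$ and its conjugate. Their coefficients are homogeneous elements of $R_0^{2m}S^0$. Hence on $t=\pm1$ the $h_k$ satisfy the reduced equation, up to a coupling by homogeneous operators with coefficients in $R_0^{2m}S^0$.

Iterating $(*)$ gives expansions, with $\operatorname{Re}\mu\ge0$ because the $h_k$ are bounded. A leading term with real degree below $\theta$ would be annihilated by $\mathcal L_0$. Lemma 5.1(iii) excludes this. ∎

## 6. Proof of Theorem 2.1

### 6.1. Reduction to two propositions

The following propositions provide approximate solutions. They are proved in §6.2 for case (B), and in §§6.3–6.4 for case (A).

**Proposition 6.1.** *There is a real function $U_0$ with $U_0+2\log(\tau\rho)\in S^0$, $H(U_0)\asymp I$, and $E(U_0)\in S^c$ for some $c>0$. For each small $\gamma>0$, it belongs to a class $\mathcal U\subset U_0+S^\gamma$ of real functions with two properties. Every $U\in\mathcal U$ has expansions of the form asserted for $u$ in Theorem 2.1. Moreover $U-u_0\in S^\gamma$ on $\{\sigma\ge r^{1/4}\}$.*

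**Proposition 6.2.** *Let $U\in\mathcal U$ and $a>\gamma$.*

*(i) If $E(U)\in S^a$, there is $U'\in\mathcal U$ with $U'-U\in S^{a-}$ and $E(U')\in S^{a+\gamma-}$.*

*(ii) Let $h$ be a real finite sum of terms annihilated by $\mathcal L_0$, with $\operatorname{Re}\mu\ge a$. There is $U'\in\mathcal U$ such that*
$$U'-U\in S^{a-},\qquad E(U')-E(U)\in S^{a+\gamma-},\qquad U'-U=h\ \text{ on }\{\sigma\ge r^{1/4}\}.$$

*Proof of Theorem 2.1.* The function $v=u-U_0$ is bounded on $G_{2K}$, and it satisfies $\mathcal Lv=-E(U_0)$. Compare it with
$$C\bigl(r^c+(r^{2K}/\rho)^{c/2K}\bigr)+\eta\,r^{-c}.$$
By (4.2) this is a barrier for some $c>0$ independent of $K$. Letting $\eta\to0$ gives $v=O(r^{c/2})$ on $G_K$. Thus the following assertion holds for some $a>0$:

$(\mathrm I_a)$ There is $U\in\mathcal U$ such that $E(U)\in S^a$ and $u-U=O(r^a)$ on every $G_K$.

Fix a small $\gamma<\min(a,\varepsilon/4)$. We show that $(\mathrm I_a)$ implies $(\mathrm I_{a+\gamma/2})$. Take $U'$ from Proposition 6.2(i), and put $v=u-U'$. By Schauder estimates, $v$ and its $X$-derivatives are $O(r^{a-})$ on every $G_K$.

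First we compare with the model on $\{\sigma\ge r^{1/4}\}$. There $X_j-X_j^0$ and $H-H_0$ have coefficients in $S^1$ when written in the fields (3.1). This follows from the weighted Taylor expansion, using in case (A) that $t/R_0^{m-1}\in S^1$ on this region. Each field (3.1) is $\sigma^{-1}$ times an $S^0$-combination of the $X^0_j$. So in the frame $X^0$ these differences have coefficients $O(r^{1/2})$, with all derivatives.

It follows that the $X^0$-derivatives of $v$ are $O(r^{a-})$. From $\mathcal Lv=-E(U')$ we then obtain $\mathcal L_0v=O(r^{a+\gamma-})$ on this region.

Let $\psi$ be a cutoff in the variables $\sigma/r^{1/4}$ and $r$. We take it supported in this region, and equal to $1$ when $\sigma\ge2r^{1/4}$ and $r$ is small. Since $\gamma<\varepsilon/4$, we have on all of $M$
$$\mathcal L_0(\psi v)=O(r^{a+\gamma-}\sigma^{-\varepsilon}).$$
Lemma 5.1(ii) gives $\psi v=h+O(r^{a+\gamma-}\sigma^{-\varepsilon})$, where $h$ may be taken real and has degrees with $\operatorname{Re}\mu\ge a$. Apply Proposition 6.2(ii) to $U'$ and $h$, and call the result $U''$.

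Next we return to $\Omega$. The function $v''=u-U''$ satisfies, on every $G_K$,
$$\mathcal Lv''=O(r^{a+\gamma-}),\qquad \sigma|v''|=O(r^{a+\gamma-}).$$
Where $\sigma\ge2r^{1/4}$, the second estimate holds because $v''=v-h$. Elsewhere it holds because $v''=O(r^{a-})$ and $\gamma<1/4$.

Apply Lemma 4.1 on the annulus $r\asymp s$, with $d_0=s^{K'-2m}$. On $G_K$ it gives
$$|v''|\le Cr^{a+\gamma/2}+Cr^{2\varepsilon(K'-K)} .$$
Taking $K'$ large proves $(\mathrm I_{a+\gamma/2})$.

Hence $(\mathrm I_a)$ holds for arbitrarily large $a$, and Schauder estimates give the same bounds for derivatives. Expansions along dilation orbits are unique, so those of successive approximations agree to increasing order. The theorem follows from Proposition 6.1. ∎

### 6.2. Proof of the propositions in case (B)

Take $U_0=u_0$ and $\gamma<1$. Let $\mathcal U$ consist of the functions $u_0+V$, where $V$ is a real finite sum of terms with $\operatorname{Re}\mu>\gamma$.

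The function $\lambda'$ is a combination, with smooth coefficients, of monomials of degree $2m-2$ in the real components of $\zeta'$. Each such monomial divided by $R^{2m-2}$ is a dilation invariant element of $S^0$. Expand these coefficients, and those of $L$ and $N$, by weighted Taylor's formula. This gives
$$H\sim H_0+H_1+H_2+\cdots,$$
where $H_j$ is homogeneous of degree $j$ and has coefficients in $S^j$ with respect to (3.1). Together with Lemma 4.2(i), this proves Proposition 6.1. It also shows that, for $U\in\mathcal U$, the error $E(U)$ is a finite sum of terms modulo any $S^n$.

If $V\in S^{a-}$ with $a>\gamma$, then
$$E(U+V)-E(U)-\mathcal L_0V\in S^{a+\gamma-}.$$
For Proposition 6.2(ii), take $V=h$. For (i), note that all terms of $E(U)$ have $\operatorname{Re}\mu\ge a$. By Lemma 5.1(i) we can choose $V$ so that $\mathcal L_0V$ cancels those with $\operatorname{Re}\mu<a+\gamma$. ∎

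### 6.3. The second blowing-up

Assume (A), and recall that $T=|t|^{1/(m-1)}$. Put
$$\kappa=\frac{m+1}{m-1},\qquad r_1=\frac{r^{\kappa+1}}R,\qquad r_2=\frac Rr,\qquad Z_2=Z_0+(m-1)t\,\partial_t .$$
Then $r_1,r_2\in S^0$ and $r_1r_2=r^\kappa$. The face $r_1=0$ carries the model $M$. The two faces $r_2=0$ carry $M_\pm$. Both $Z_1$ and $Z_2$ are $S^0$-combinations of (3.1).

The sets
$$\mathcal V_1=\{T<R_0\},\qquad \mathcal V_2=\{R_0^{2m}<|t|\}$$
cover $\Omega$ near $0$. On $\mathcal V_1$ we have $r_2\asymp R_0/r$ and $T/R_0\le Cr_1$. On $\mathcal V_2$ we have $r_1\asymp T/R$ and $r_2\asymp R/|t|^{1/2m}$.

Let $\{i,j\}=\{1,2\}$. The backward flow of $Z_i$ preserves $\mathcal V_i$. Along it, $r_j$ stays comparable to a constant, while $r_i$ decreases exponentially. Each orbit enters the part of $\mathcal V_i$ near $0$ at a point where $r_i\asymp1$.

Choose a smooth $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\chi_1=\chi(T/R_0)$ and $\chi_2=\chi(R_0^{2m}/|t|)$. Then $\chi_i\in S^0$ and $Z_j\chi_i=0$, and $r_i\ge c$ wherever $\chi_i\ne1$.

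Call $f\in S^0$ *$i$-finite* if, for every $n$, the functions $Z_i^kf$ span a finite dimensional space modulo $r_i^nS^0$. Let $\mathcal A$ consist of the $f\in S^0$ which, for $i=1,2$, are $i$-finite and satisfy $Z_if\in r_i^cS^0$ for some $c>0$.

Smooth functions of finitely many elements of $\mathcal A$ belong to $\mathcal A$. Indeed, in the chain rule for $Z_i^k\Phi(f)$, products with at least $n/c$ differentiated factors vanish modulo $r_i^nS^0$. The remaining products span a finite dimensional space modulo this ideal.

On $\mathcal V_i$, modulo coefficients in $r_i^nS^0$, the operator $H$ is a finite sum of operators homogeneous under $Z_i$. This follows from Taylor's formula, since $|z|,|t|\le CR\le Cr_i^{1/\kappa}$. The leading operators are as follows.

* On $\mathcal V_1$ it is $H_0$. Every correction carries a factor $O(r)$ or $O(T/R_0)$.
* On $\mathcal V_2$ it is $H_\pm$, acting in the variables $(\zeta/T,\rho/T^{2m})$ at fixed $t$. Every correction carries a factor $O(R)$ or $O(R^{2m}/|t|)$. This uses $\lambda-\lambda_*=O(R^{2m-1})$, $F_t=O(R)$, and
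$$\tau b\,\partial_t=O(R+R^{2m}/|t|)\,t\partial_t,\qquad \rho\,\partial_t=(\rho/t)\,t\partial_t .$$

In both cases the corrections have coefficients in $r_i^cS^0$. Consequently
$$U+2\log(\tau\rho)\in\mathcal A\ \text{ and }\ H(U)\asymp I\quad\Longrightarrow\quad E(U)\in\mathcal A. \tag{6.1}$$

We say that a generalized eigenfunction of $Z_i$ has *order* $\beta$ if it scales like $r_i^\beta$, apart from logarithms and oscillation.

**Lemma 6.1.** *Let $f\in\mathcal A\cap r_1^{a_1-}r_2^{a_2-}S^0$, with $a_1,a_2>0$. On $\mathcal V_i$, modulo $r_i^nr_j^{a_j-}S^0$, the function $f$ is a finite sum of generalized eigenfunctions of $Z_i$. Each of them is $j$-finite, has some order $\beta\ge a_i$, and lies in $r_i^{\beta-}r_j^{a_j-}S^0$.*

*Proof.* For every $n'$ there is a nonzero polynomial $q$ with $q(Z_i)f\in r_i^{n'}S^0$. This function also lies in $r_j^{a_j-}S^0$. Given $\eta>0$, a geometric mean of these bounds shows that it lies in $r_i^{n+1}r_j^{a_j-\eta}S^0$ when $n'$ is large.

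Solve this ordinary differential equation by variation of constants along the orbits of $Z_i$, starting where $r_i\asymp1$. This gives the expansion and the bounds. Derivatives are treated in the same way, since on $\mathcal V_i$ the fields (3.1) are equivalent to fields commuting with $Z_i$.

The expansion is unique. Hence it does not depend on $\eta$, and it commutes with $Z_j$. Applying the bounds to functions $\tilde q(Z_j)f$ which vanish to high order in $r_j$ shows that each summand is $j$-finite. ∎

On $\{\pm t>0\}$, a generalized eigenfunction of $Z_2$ has the form
$$T^\nu\sum_k(\log T)^kf_k(\zeta/T,\rho/T^{2m}). \tag{6.2}$$
We have $Z_1=(\kappa+1)Z_2-\kappa Z_0$. By the same differential equation argument, a function (6.2) in $S^0$ is therefore $1$-finite exactly when the $f_k$ have expansions at $\infty$. Likewise, a term $h$ of positive real degree is $2$-finite exactly when the restrictions of all $Z_1^kh$ to $t=\pm1$ have expansions at $0$.

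### 6.4. Proof of the propositions in case (A)

*Proof of Proposition 6.1.* For $\pm t>0$ put
$$\tilde u=u_\pm(\zeta/T,\rho/T^{2m})-(4m+2)\log T,\qquad U_0=\chi_2\tilde u+(1-\chi_2)u_0 .$$
The function $\tilde u+2\log(\tau\rho)$ belongs to $S^0$ and is annihilated by $Z_2$. On $\mathcal V_1$, the homogeneity of $u_0$ gives
$$U_0-u_0=\chi_2\cdot(u_\pm-u_0)(\zeta/T,\rho/T^{2m}).$$
By Lemma 5.2(i), this is $1$-finite and lies in $r_1^cS^0$. Hence $U_0+2\log(\tau\rho)\in\mathcal A$.

Where $r_i$ is small, $H(U_0)$ differs from the Hessian of the corresponding model potential by an element of $r_i^cS^0$. For small $r$, at least one $r_i$ is small. Thus $H(U_0)\asymp I$, and
$$E(U_0)\in r_1^cS^0\cap r_2^cS^0\subset S^{c\kappa/2}.$$

Let $\mathcal U=\{U_0+V:\ V\in\mathcal A\cap S^\gamma\text{ real}\}$. On $\{\sigma\ge r^{1/4}\}$ we have $\chi_1=1$ and $r_1\le Cr^c$. So $U-u_0\in S^\gamma$ there when $\gamma$ is small. On $\{\sigma>\alpha\}$, integrating the equations $q(Z_1)(U-u_0)\in S^n$ gives (2.1) for $U$. ∎

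*Proof of Proposition 6.2.* Put $\theta=\gamma/\kappa$ and $a_1=a/\kappa$. For small $\gamma$ and $U,U+V\in\mathcal U$, write $E(U+V)-E(U)=\mathcal LV$. By §6.3, with respect to (3.1),
$$\begin{aligned}&\mathcal L-\mathcal L_0\ \text{ has coefficients in }r_1^\theta S^0\text{ on }\mathcal V_1,\\ &\mathcal L-\mathcal L_\pm\ \text{ has coefficients in }r_2^\theta S^0\text{ on }\mathcal V_2.\end{aligned} \tag{6.3}$$
All corrections below may be replaced by their real parts.

(i) We first improve the error at $r_2=0$. By (6.1) and Lemma 6.1, $E(U)$ expands on $\mathcal V_2$ into functions (6.2). Consider those of order $\beta\in[a_1,a_1+\theta)$. Since $|T^\nu|\asymp(r_1r_2)^\beta$, their coefficients $f_k$ lie in $R^{(\beta-a_1)+}S^0$ on $M_\pm$. They also have expansions at $\infty$.

Solve $\mathcal L_\pm v_k=-f_k$ by Lemma 5.2(ii), and form the corresponding functions (6.2). Let $V_2$ be their sum multiplied by $\chi_2$. Then $V_2\in\mathcal A\cap S^{a-}$. By (6.3), and because $r_2\ge c$ where $\chi_2\neq1$,
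$$E(U+V_2)\in r_1^{a_1-}r_2^{a_1+\theta-}S^0 .$$

Next we improve the error at $r_1=0$. Expand $E(U+V_2)$ on $\mathcal V_1$, and consider the summands $f$ of order $\beta\in[a_1,a_1+\theta)$. By Lemma 6.1, each is a term of real degree $\kappa\beta$. Its expansions at $0$ on $t=\pm1$ have real degrees at least $a_1+\theta-\beta\in(0,\theta]$.

Solve $\mathcal L_0v=-f$ by Lemma 5.1(i). By Lemma 5.2(iii), $v$ is $2$-finite and lies in $r_1^{\beta-}r_2^{a_1+\theta-}S^0$ on $\mathcal V_1$. Let $V_1$ be the sum of these solutions multiplied by $\chi_1$. Then $U'=U+V_2+V_1\in\mathcal U$, and (6.3) gives
$$E(U')\in(r_1r_2)^{a_1+\theta-}S^0=S^{a+\gamma-}.$$

(ii) By Lemma 5.2(iii), $\chi_1h\in\mathcal A\cap r_2^\theta S^{a-}$. Put $U'=U+\chi_1h$. Then (6.3) gives
$$E(U')-E(U)\in r_1^\theta r_2^\theta S^{a-}=S^{a+\gamma-}.$$
This completes the proof of Proposition 6.2, and hence of Theorem 2.1. ∎

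## 7. Proof of Theorem 2.2

We compare $\Omega_m$ with Bland's domain $\mathcal E=\{|z|^{2m}+|w|^2<1\}$. We first recall the reduction of [1] in the form that we need. By invariance under automorphisms,
$$u_{\mathcal E}=-y_0\log\delta+f(x),\qquad x=\log(|z|^2\delta^{-1/m})<0 .$$
Put $y=y_0+f'/m$. Equation (1.1) becomes $yf''=e^{f+x}$. Logarithmic differentiation shows that $yf''/m^2$ has $y$-derivative $y(y-2)$. It vanishes at $y_0$, so it equals $Q(y)$. Hence $dy/dx=mQ/y$. The variable $y$ increases from $y_0$, at $z=0$, to $\infty$, and $y\asymp(1-e^{mx})^{-1}$.

The Kähler form is $y\,i\partial\bar\partial(-\log\delta)+f''\,i\partial x\wedge\bar\partial x$. Therefore the linearized operator satisfies
$$\mathcal L_{\mathcal E}\bigl(\delta^sg(y)\bigr)=\frac{\delta^s}y\Bigl[(Qg')'-yg+\bigl(s(s-1)-s^2\delta\bigr)g\Bigr]. \tag{7.1}$$

The potential $y$ in (2.2) tends to infinity. So there is a positive ground state $h$, smooth at $y_0$, with $-(Qh')'+yh=\Lambda_mh$. The indicial exponents at infinity are $1$ and $-3$, and hence $h\asymp y^{-3}$.

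*Bounds for $s_m$.* Clearly $\Lambda_m>y_0>2$, so $s_m>2$. With $\eta=y-y_0$,
$$Q=y_0(y_0-2)\eta+(y_0-1)\eta^2+\eta^3/3 .$$
Thus the quotient (2.2) increases with $y_0$, and $s_m\le s_2$.

For $m=2$, the test function $(\eta+2)^{-3}$ gives $\Lambda_2\le507/112$. For $g=(\eta+9/4)^{-3}$, a direct calculation gives
$$\frac{-(Qg')'+yg}{g}=\frac{25}6+\frac{\frac7{12}\eta^2+\frac{105}{16}\eta}{(\eta+9/4)^2}.$$
Integrating against $gh$ gives $\Lambda_2\ge25/6$. Since $2.6\cdot1.6<25/6$ and $507/112<2.7\cdot1.7$, we obtain $2.6<s_2<2.7$.

Now put $v=u-u_{\mathcal E}$ on $\Omega_m\subset\mathcal E$. By the comparison principle and the strong maximum principle, $v>0$. Both domains satisfy (B) along $z=0$. On
$$\mathcal D=\{1-e^{mx}\ge2\delta^3,\ \delta\le\delta_0\}$$
their defining functions are comparable, and they are at least $\delta^4$. By Lemma 3.1 and rotation invariance, $v$ is bounded on $\mathcal D$.

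*Upper bound.* Concavity of $\log\det$ gives $\mathcal L_{\mathcal E}v\ge0$. Fix $2<s<s_m$, put $\beta=s/3<1$, and let $g=h+cy^\beta$.

The contribution of $h$ to the bracket in (7.1) is at most $(s(s-1)-\Lambda_m)h<0$. That of $y^\beta$ is $(\beta(\beta+2)/3-1)y^{\beta+1}+O(y^\beta)$, which is negative for large $y$. So $\mathcal L_{\mathcal E}(\delta^sg)<0$ for small $c>0$.

Where $1-e^{mx}=2\delta^3$ we have $y\asymp\delta^{-3}$, so $\delta^sg$ has a positive lower bound there. The same is true where $\delta=\delta_0$. Also $\mathcal L_{\mathcal E}\delta^{-1}<0$. The maximum principle gives $v\le C\delta^sg+c'\delta^{-1}$ on $\mathcal D$ for every $c'>0$. Hence $v\le C\delta^sg$.

*Lower bound.* Fix $s>s_m$, and put $\Lambda'=s(s-1)$ and $g=h-h(y_1)$. The bracket in (7.1) equals
$$(\Lambda'-\Lambda_m)h+(y-\Lambda')h(y_1)-s^2\delta g .$$
For large $y_1$ and small $\delta$, this has a positive lower bound on $[y_0,y_1]$.

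On $\{y\le y_1\}$, the upper bound and Schauder estimates show that $v$ tends to zero with its derivatives in the charts. Therefore the operator in the equation $\mathcal Lv=0$ tends to $\mathcal L_{\mathcal E}$ there. It follows that $\mathcal L(\delta^sg)>0$ on $\{y\le y_1,\ \delta\le\delta_1\}$, for small $\delta_1$.

The function $\delta^sg$ vanishes at $y=y_1$ and tends to zero with $\delta$, while $v>0$. The maximum principle gives $v\ge c\,\delta^sg$, and $g(y_0)>0$ for large $y_1$.

The two bounds show that $v(0,w)=\delta^{s_m+o(1)}$. Since $u_{\mathcal E}(0,w)=-y_0\log\delta+a_0$, this is the asserted formula. For $m=2$, an expansion in powers of $\delta^{1/4}$ and $\log\delta$ would have a first nonzero correction, which would force $4s_2\in\mathbf Z$. This contradicts $2.6<s_2<2.7$. ∎
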